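\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\advance\textwidth 20mm  \advance\oddsidemargin -10mm
\advance\textheight 20mm \advance\topmargin -15mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathbb C}
\newcommand{\sln}{\mathfrak{sl}_n}

\title{On matrix Painlev\'e II equations with the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the matrix equations $y''=F(z,y,y')$ without movable branching, where $F$ is any polynomial of weight three in the entries of $y$ and $y'$, with variable coefficients, whose principal part equals $2y^3$ for commuting $y$ and $y'$. Up to point transformations, the list consists of the three Adler--Sokolov equations, a deformation of one of them by a trace term, and their autonomous versions. All solutions of these equations are shown to be meromorphic of order at most three.
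\end{abstract}

%-------------------------------------------------------------------------------
\section{Introduction}

The Painlev\'e equation
\begin{equation}\label{P2}
 y''=2y^3+zy+a
\end{equation}
has several generalizations in which $y$ is an $n\times n$ matrix. Balandin and Sokolov \cite{BalS} showed that \eqref{P2} with scalar $a$ passes a matrix Painlev\'e--Kovalevskaya test, and Retakh and Rubtsov \cite{RR} found a version with a non-commutative coefficient. Adler and Sokolov \cite{AS} applied the test to the family
\begin{equation}\label{ASfam}
 y''=\kappa[y,y']+2y^3+zy+b_1y+yb_2+a,\qquad \kappa\in\C,\quad a,b_1,b_2\in\Mat_n.
\end{equation}
They obtained three equations P$_2^0$, P$_2^1$, P$_2^2$, with $\kappa=0,\pm1,\pm2$, and gave a Lax pair for each. The same equations were later obtained as limits of matrix P$_4$ systems \cite{BS1}, and their linear problems were compared in \cite{Bob}. Bobrova and Sokolov also classified non-abelian Painlev\'e systems by algebraic criteria \cite{BS2,BS3}.

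These classifications start from an ansatz which prescribes how the coefficients enter and how they depend on $z$. Their criteria are formal or algebraic. In this paper we remove the ansatz \eqref{ASfam} and replace the test by the Painlev\'e property itself.

Give the entries of $y$ weight 1 and the entries of $y'$ weight 2. Let $F(z,y,y')\in\Mat_n$ be a polynomial of weight at most 3 in these entries, with coefficients holomorphic in a disc $D$. Our only assumption is that its part of weight 3 equals $2y^3$ whenever $y$ and $y'$ commute. By Lemma \ref{l:comm} below, the equations $y''=F$ of this kind are exactly
\begin{equation}\label{gP2}
 y''=K[y,y']+2y^3+My'+Q(y)+Ly+a.
\end{equation}
Here $K:\sln\to\Mat_n$ and $M,L:\Mat_n\to\Mat_n$ are arbitrary linear maps, $Q$ is an arbitrary quadratic map, $a$ is a matrix, and all five depend holomorphically on $z\in D$. Thus the $3n^2+1$ constants of \eqref{ASfam} are replaced by about $n^6/2$ arbitrary functions.

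We call \eqref{gP2} \emph{unbranched} if every germ of a solution which can be continued holomorphically along a closed path in $D$ returns to itself. Nothing is assumed about the nature of the singularities.

\begin{remark}
The form of \eqref{gP2} is preserved by the changes
\begin{equation}\label{change}
 y(z)=\pm\varphi'(z)\,T(z)\,Y(\varphi(z))\,T(z)^{-1}+c(z),
\end{equation}
where the function $\varphi$ and the matrices $T$, $c$ are holomorphic in $D$, and $\varphi'\det T$ has no zeros.
\end{remark}

\begin{theorem}\label{th:class}
Let $n\ge2$. The following properties of equation \eqref{gP2} are equivalent:
\begin{itemize}
\item[\rm(i)] it is unbranched;
\item[\rm(ii)] all its local solutions extend to meromorphic functions in $D$;
\item[\rm(iii)] it is obtained by a change \eqref{change} from one of the equations
\begin{alignat}{2}
\label{E0}\tag*{E$_0$}
 &y''=2y^3+gy+by+yb+\bigl(\alpha+\tr(\nu[y,y'])\bigr)I, &\qquad& [b,\nu]=0,\\
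\label{E1}\tag*{E$_1$}
 &y''=[y,y']+2y^3+gy+a, &&\\
\label{E2}\tag*{E$_2$}
 &y''=2[y,y']+2y^3+gy+by+yb+a, && [b,a]=2\omega b,
\end{alignat}
where $g=\omega z+\omega_0$, and $\omega,\omega_0,\alpha\in\C$ and $a,b,\nu\in\Mat_n$ are constants.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:mer}
Every local solution of \ref*{E0}, \ref*{E1} or \ref*{E2} extends meromorphically to $\C$. Its entries are ratios of entire functions bounded by $C\exp(C|z|^3)$. If $\omega=0$, the exponent $3$ can be replaced by $2$.
\end{theorem}

For $g=z$ and $\nu=0$ our list is that of \cite{AS}, up to the sign of $y$. So the three equations found there have the Painlev\'e property, and the proof shows that every equation \eqref{ASfam} rejected there has a branched solution. Variable coefficients, quadratic terms and first derivatives give nothing that cannot be removed by \eqref{change}. The term with $\nu$ cannot be removed unless $\nu$ is scalar, since \eqref{change} only conjugates $K$ and changes its sign. This term does not lead to new transcendents, however, because $\tr(\nu[y,y'])$ is a first integral of \ref*{E0}.

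The implication (ii)$\Rightarrow$(i) is obvious, and (iii)$\Rightarrow$(ii) follows from Theorem \ref{th:mer}. In Section 2 we prove (i)$\Rightarrow$(iii) by Painlev\'e's method of a small parameter \cite{Ince} (cf.\ the perturbative test of \cite{CFP}). We linearize the equation along its diagonal solutions in all bases. Solutions with two poles determine the maps $K$, $M$, $Q$ and $L$, so that Laurent series are needed only at the last step.

Theorem \ref{th:mer} is proved in Section 3. The idea that a Gevrey estimate of formal scattering data implies global meromorphy is due to Domrin \cite{Dom1,Dom2}. It was applied to scalar Painlev\'e equations and their hierarchies in \cite{DSS}, and to the matrix KdV, mKdV and NLS equations by Shumkin \cite{Shum}. Since P$_2^0$ and P$_2^1$ are reductions of such equations \cite{AS}, we do not regard their meromorphy alone as new; see also \cite{BCR} for the monodromy problem of the matrix equation \eqref{P2}. We have not found in the literature the meromorphy for P$_2^2$ or the growth estimate in the matrix case. Our proof is self-contained and covers the three equations at once. The exponent 3 is the same as for the scalar equation \cite{Shim,Stein}.

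%-------------------------------------------------------------------------------
\section{Proof of Theorem \ref{th:class}}

\subsection{Necessary conditions}

We denote the matrix units by $e_{ij}$ and put $e_i=e_{ii}$. The first lemma explains the form of \eqref{gP2}. It is due to Bre\v sar and \v Semrl \cite{BrS}; we include a short proof.

\begin{lemma}\label{l:comm}
A bilinear map $\Gamma$ on $\Mat_n$ which vanishes on commuting pairs has the form $\Gamma(x,y)=K[x,y]$, where $K$ is a linear map on $\sln$.
\end{lemma}

\begin{proof}
The map $\Gamma$ is skew-symmetric, and $\Gamma(e_{ij},e_{kl})=0$ if $j\ne k$ and $i\ne l$. For $i\ne l$ the matrices $e_{ij}+e_{ik}$ and $e_{jl}-e_{kl}$ commute. Hence $\Gamma(e_{ij},e_{jl})$ does not depend on $j$, and we take it as $Ke_{il}$. For distinct $i,j,k$ and $x=e_{ij}+e_{jk}+e_{ki}$, the relation $\Gamma(x,x^2)=0$ reads
\[
 \Gamma(e_{ij},e_{ji})+\Gamma(e_{jk},e_{kj})+\Gamma(e_{ki},e_{ik})=0.
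\]
Therefore the definition $K(e_i-e_j)=\Gamma(e_{ij},e_{ji})$ is consistent.
\end{proof}

In the rest of this section equation \eqref{gP2} is assumed to be unbranched. This property does not depend on the basis in $\C^n$, so every relation that we derive for matrix entries holds in all bases. In particular, a matrix whose $12$ entry is shown to vanish is scalar, and a matrix whose $11$ entry is shown to vanish is zero.

Fix $z_0\in D$. By a \emph{diagonal solution} we mean a matrix $y(t)=\diag(y_1,\dots,y_n)$ with $y_i''=2y_i^3$. The functions $y_i$ are elliptic or rational, and their poles are simple, with residues $\pm1$. Consider the linear equation
\begin{equation}\label{var}
 \eta''=2(y^2\eta+y\eta y+\eta y^2)+KJ+G,\qquad J=[y,\eta']+[\eta,y'].
\end{equation}
Here the prime denotes $d/dt$, and all coefficients of \eqref{gP2} are evaluated at $z_0$.

\begin{lemma}\label{l:nec}
{\rm(a)} For any diagonal solution $y$, all solutions of \eqref{var} are single-valued if $G=0$ or $G=My'+Q(y)$. If $M$ and $Q$ vanish identically in $z$, the same is true for $G=Ly$.

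{\rm(b)} Suppose that the sum
\[
 \frac{e_1}{z-z_0}+c_0+\dots+c_{j-1}(z-z_0)^{j-1},\qquad j\ge1,
\]
satisfies \eqref{gP2} up to $O((z-z_0)^{j-2})$. Then it is the beginning of a formal Laurent solution.
\end{lemma}

\begin{proof}
Put $z=z_0+\varepsilon t$ and write the unknown as $\varepsilon^{-1}Y(t)$. The equation becomes
\[
 Y''=K[Y,Y']+2Y^3+\varepsilon\bigl(MY'+Q(Y)\bigr)+\varepsilon^2LY+\varepsilon^3a,
\]
with coefficients taken at $z_0+\varepsilon t$.

(a) Fix a closed path avoiding the poles of $y$. Let $d=1$ if $G=My'+Q(y)$ and $d=2$ if $G=Ly$. Since $[y,y']=0$, the sum $y+\varepsilon^d\eta$ satisfies the equation up to $O(\varepsilon^{d+1})$. For small $\varepsilon$, the exact solution with the same initial data continues along the path, is holomorphic in $\varepsilon$, and equals $y+\varepsilon^d\eta+O(\varepsilon^{d+1})$. It returns to itself, hence so does $\eta$. The case $G=0$ follows by taking differences.

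(b) Let $f(z-z_0)^{j-2}$ be the leading term of the right side of \eqref{gP2} minus the left side. We apply the same argument to the rescaled sum on the circle $|t|=1$, at the order $\varepsilon^{j+1}$. It shows that \eqref{var} with $y=e_1/t$ and $G=ft^{j-2}$ has a single-valued solution. This equation is of Euler type, so the term $c_jt^j$ of the Laurent expansion of that solution is also a solution. Adding $c_j(z-z_0)^j$ to the sum cancels $f$, and we proceed by induction.
\end{proof}

\begin{lemma}\label{l:reg}
Let $\alpha,\beta$ be holomorphic at $t=0$, and let $f$ have at most a double pole there. If the scalar equation $\eta''=\alpha\eta'+\beta\eta+f$ has a solution which is single-valued around $t=0$, then $f$ is holomorphic at $t=0$.
\end{lemma}

\begin{proof}
By variation of constants, $\eta$ is a meromorphic function plus a holomorphic multiple of $\log t$. Being single-valued, it is meromorphic. A pole of $\eta$ would give $f$ a pole of order at least 3.
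\end{proof}

For a diagonal solution $y$, the matrix $J$ has zero diagonal, and \eqref{var} implies
\begin{equation}\label{J}
 J'=[y,KJ+G],\qquad \Bigl(\frac{\eta_{ij}}{y_i-y_j}\Bigr)'=\frac{J_{ij}}{(y_i-y_j)^2}\quad\text{if } y_i\not\equiv y_j.
\end{equation}

\subsection{The principal part}

\begin{lemma}\label{l:K}
Either $K\xi=\kappa\xi$ with $\kappa\in\{\pm1,\pm2\}$, or $K\xi=\tr(\nu\xi)I$ with $\nu\in\sln$.
\end{lemma}

\begin{proof}
Let $V$ be the space of matrices with zero diagonal, and let $V_i\subset V$ consist of those supported in the $i$th row and the $i$th column. The operators $A_i\xi=[e_i,K\xi]$ map $V$ to $V_i$, and $\sum A_i=0$. For $G=0$ the first equation \eqref{J} is
\begin{equation}\label{JA}
 J'=\sum y_i(t)A_iJ.
\end{equation}
If the $y_i$ are distinct at some point, every element of $V$ is the value of $J$ at this point for some $\eta$. Then \eqref{JA} has trivial monodromy by Lemma \ref{l:nec}. By continuity in the initial data of $y$, this holds for all diagonal solutions. Taking $y=e_i/t$, we see that $A_i$ is diagonalizable and has integer eigenvalues.

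\smallskip
1) Let $A_i\xi=\lambda\xi$, where $\xi\ne0$ and $m=|\lambda|\ge1$. Then $\xi\in V_i$. For the two solutions
\[
 y=\pm\Bigl(\frac{e_i}{t}+\frac{I-e_i}{t-1}\Bigr)
\]
we can choose $\eta$ so that $J=x^{\pm\lambda}\xi$, where $x=t/(t-1)$.

First take the sign for which $J=x^{-m}\xi$. By the second equation \eqref{J}, the function $t^{2-m}(t-1)^{2+m}$ has zero residue at $t=0$. Hence $m\le2$. Moreover, for $j,l\ne i$ we have
\[
 \eta_{jl}''=6(t-1)^{-2}\eta_{jl}+x^{-m}(K\xi)_{jl},
\]
and Lemma \ref{l:reg} gives $(K\xi)_{jl}=0$. For the opposite sign, $\eta_{ii}''=6t^{-2}\eta_{ii}+x^m(K\xi)_{ii}$, and the same lemma at $t=1$ gives $(K\xi)_{ii}=0$. Thus the spectrum of $A_i$ lies in $\{0,\pm1,\pm2\}$, and
\begin{equation}\label{KV}
 K(\im A_i)\subset V_i.
\end{equation}

2) Take $y_i=\pm1/t$, a small solution $y_j=\varepsilon(\alpha+\beta t)+O(\varepsilon^3)$, and zero for the other entries. The term of order $\varepsilon$ in the monodromy of \eqref{JA} gives
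\[
 \res_{t=0}\,(\alpha+\beta t)\,t^{\mp A_i}A_jt^{\pm A_i}=0.
\]
So $A_j$ has no components between eigenspaces of $A_i$ whose eigenvalues differ by 1 or 2. In particular, it preserves $\ker A_i$ and $\im A_i$, that is, it commutes with the projector $\Pi_i=(5A_i^2-A_i^4)/4$ onto $\im A_i$. The projectors $\Pi_i$ therefore commute with each other. From $A_i=-\sum_{j\ne i}\Pi_i\Pi_jA_j$ we obtain
\begin{equation}\label{im}
 \im A_i=\bigoplus_{j\ne i}\im\Pi_i\Pi_j,\qquad \im\Pi_i\Pi_j\subset V_i\cap V_j=\langle e_{ij},e_{ji}\rangle.
\end{equation}

3) The rank $d$ of the projector $\Pi_i\Pi_j$ and the trace of $A_i\Pi_i\Pi_j$ are integers which depend continuously on the basis. Since $GL_n(\C)$ is connected and contains the permutations, they depend neither on the basis nor on the ordered pair $i\ne j$. For a third index $l$, the operator $A_l\Pi_i\Pi_j$ takes values in $V_i\cap V_j\cap V_l=0$. Hence $(A_i+A_j)\Pi_i\Pi_j=0$, and the trace is zero. As $A_i$ is invertible on $\im\Pi_i\Pi_j$, this excludes $d=1$.

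Let $d=2$. By \eqref{KV} and \eqref{im}, $K$ preserves each $V_i$, so $Ke_{12}\in\langle e_{12},e_{21}\rangle$. The change of basis by $I+e_{12}$ preserves $e_{12}$ and replaces $e_{21}$ by a matrix with nonzero diagonal. Hence $Ke_{12}$ is proportional to $e_{12}$. So all nilpotent matrices of rank one are eigenvectors of $K$. They form a connected set which spans $\sln$, and therefore $K$ is a scalar $\kappa$. This scalar is a nonzero eigenvalue of $A_1$.

Let $d=0$. Then all $A_i$ vanish, $KV$ consists of diagonal matrices, and $\tr(\xi_2K\xi_1)=0$ for $\xi_1,\xi_2\in V$. Two nilpotent matrices $\xi_1=u_1v_1^T$ and $\xi_2=u_2v_2^T$ with $v_2^Tu_1\ne0$ belong to $V_1$ in a basis where $e_1=u_1v_2^T/(v_2^Tu_1)$. By continuity and linearity, $\tr(\xi_2K\xi_1)=0$ for all $\xi_1,\xi_2\in\sln$. Hence all values of $K$ are scalar matrices.
\end{proof}

We write both cases as $K\xi=\kappa\xi+\tr(\nu\xi)I$, where $\kappa\nu=0$. The integer $\kappa$ does not depend on $z$ by continuity, and the traceless matrix $\nu(z)$ is holomorphic. Changing the sign of $y$, we may assume that $\kappa\in\{0,1,2\}$.

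\subsection{Terms of weight two}\label{s:two}

The shift of $y$ by $c(z)$ adds $6c$ to $Q(I)$. We use it to make $Q(I)=0$.

Let $G$ be one of the polynomials of Lemma \ref{l:nec}(a). Fix $i\ne j$ and put $\delta=y_i-y_j$, $\sigma=y_i+y_j$. The entries of \eqref{var} are
\begin{align}
\label{off}
 \eta_{ij}''&=\kappa(\delta\eta_{ij}'-\delta'\eta_{ij})+2(y_i^2+y_iy_j+y_j^2)\eta_{ij}+G_{ij},\\
\label{dg}
 \eta_{ii}''&=6y_i^2\eta_{ii}+G_{ii}+\tr(\nu J).
\end{align}
For $l\ne i,j$ take $y_l=\pm1/t$, and let the other entries be regular at $t=0$, with arbitrary values. By Lemma \ref{l:reg}, $G_{ij}$ has no pole. The two signs allow us to separate the coefficients of $y_l'$ and $y_l^2$, and we conclude that $G_{ij}$ contains neither $y_l$ nor $y_l'$.

The function $E=\exp(-\kappa\int\delta\,dt)$ is meromorphic, and \eqref{J} gives $(EJ_{ij})'=\delta EG_{ij}$. Therefore
\begin{equation}\label{res}
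 \res\,\delta EG_{ij}=0
\end{equation}
at every point. The substitution $(y_i,y_j)\to(-y_j,-y_i)$ preserves $\delta$ and $E$ and changes the sign of $\sigma$. So the parts of $G_{ij}$ which are even and odd in $\sigma$ satisfy \eqref{res} separately. We apply this condition at $t=0$ to two solutions.

\smallskip
(I) Let $y_i=1/t$, $y_j=1/(t-1)$. In the coordinate $x=t/(t-1)$ we have $\delta E\,dt=x^{-\kappa-1}dx$. So \eqref{res} says that the coefficient of $x^\kappa$ in $G_{ij}$ is zero. Here $y_i=1-x^{-1}$, $y_j=x-1$, and
\begin{align*}
 \sigma&=x-x^{-1}, & \delta^2&=x^2-4x+6-4x^{-1}+x^{-2},\\
 \delta\sigma&=-x^2+2x-2x^{-1}+x^{-2}, & \sigma'&=-x^2+2x-2+2x^{-1}-x^{-2}.
\end{align*}

(II) Let $y_i=1/t$, $y_j=-1/(t-1)$, and put $H=t(t-1)$. Then $\delta=H'/H$, $\sigma=-1/H$, $\sigma'=-\delta\sigma$ and $E=H^{-\kappa}$. Integration by parts gives
\[
 \res_{t=0}H'^2H^{-k}=\frac{2}{k-1}\res_{t=0}H^{1-k}\ne0,\qquad k\ge2.
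\]
Hence both $\delta^2E$ and $\delta^2\sigma E$ have nonzero residues.
\smallskip

Now let $G=My'+Q(y)$. Since $Q(I)=0$, the entry $G_{ij}$ has no term $\sigma^2$, and we can write
\[
 G_{ij}=\alpha_{ij}(2\delta'-\kappa\delta^2)+q\delta^2+m\sigma'+r\delta\sigma.
\]
The first term satisfies \eqref{res}, because $\delta E(2\delta'-\kappa\delta^2)=(\delta^2E)'$. Solution (I) gives $q=0$. It also gives $m=0$ if $\kappa=0$, and $m+r=0$ if $\kappa=1,2$. Solution (II) gives $m=r$. Thus
\begin{equation}\label{Gij}
 G_{ij}=\alpha_{ij}(2\delta'-\kappa\delta^2).
\end{equation}
In particular, $MI$ is diagonal in every basis, so $MI=\mu I$ with a scalar $\mu$.

We turn to \eqref{dg}. If $\nu\ne0$, then $\kappa=0$ and $J_{jl}=\alpha_{jl}(y_j-y_l)^2+\text{const}$. So in all cases the free term of \eqref{dg} differs by a constant from
\begin{equation}\label{Gii}
 G_{ii}+\sum_{j\ne l}\nu_{lj}\alpha_{jl}(y_j-y_l)^2.
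\end{equation}
As above, Lemma \ref{l:reg} shows that this polynomial depends only on $y_i$ and $y_i'$. Its term with the derivative must be $\mu y_i'$.

Together with \eqref{Gij}, this means that $M_0=M-\mu$ acts on diagonal matrices as a commutator with a fixed matrix. Hence $M_0(x^2)=x(M_0x)+(M_0x)x$ for all diagonalizable $x$, and by continuity for all $x$. A linear map of $\Mat_n$ with this property is a derivation \cite{Her}, and so is inner. Thus
\[
 M=\mu(z)+\ad\gamma(z),
\]
where $\mu$ and the traceless matrix $\gamma$ are holomorphic in $D$.

The change $y=TYT^{-1}$ with $2T'=\gamma T$ removes $\gamma$ and preserves the condition $Q(I)=0$. For the new equation all $\alpha_{ij}$ vanish. Then \eqref{Gij} and \eqref{Gii} show that $Q(y)=\diag(q_1y_1^2,\dots,q_ny_n^2)$ for diagonal $y$, and $Q(I)=0$ gives $q_i=0$. This holds in every basis, so $Q=0$. Finally, the change $y=\varphi'Y(\varphi)$ with $3\varphi''=\mu\varphi'$ removes $\mu$.

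The functions $c$, $T$ and $\varphi$ that we used are holomorphic in the whole of $D$, and $\varphi'\det T$ has no zeros. It suffices to identify the transformed equation in a small disc where $\varphi$ is injective: assertion (iii) then holds in $D$ by analytic continuation of the coefficients. From now on, $M=Q=0$.

\subsection{Terms of weight one}

Let $G=Ly$ and $B=\frac12LI$. For $i\ne j$ the entry $G_{ij}$ depends only on $y_i$ and $y_j$, so $G_{ij}=B_{ij}\sigma+q\delta$. Solution (II) gives $q=0$. If $\kappa=1$, solution (I) gives $B_{ij}=0$.

Now $[y,G]=[y^2,B]$, and \eqref{J} implies $\tr(\nu J)'=\tr([B,\nu]y^2)$. For $y=\pm e_l/t$ with $l\ne i$, the free term of \eqref{dg} has the polar part
\[
 \bigl(\pm(Le_l)_{ii}-[B,\nu]_{ll}\bigr)t^{-1}.
\]
By Lemma \ref{l:reg}, both summands vanish. Hence $G_{ii}=2B_{ii}y_i$, and $Ly=By+yB$ for diagonal $y$. Since the basis is arbitrary, the equation has the form
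\begin{equation}\label{red}
 y''=\kappa[y,y']+2y^3+B(z)y+yB(z)+a(z)+\Theta I,\qquad \Theta=\tr(\nu(z)[y,y']),
\end{equation}
where $\kappa\nu=0$, $[B,\nu]=0$, and $B$ is scalar if $\kappa=1$.

\subsection{Dependence on $z$}

The change $y\to-y$ reverses the signs of $\kappa$, $\nu$ and $a$ in \eqref{red}. In order to use it, we again allow negative $\kappa$. Put $t=z-z_0$ and split $y$ into blocks of sizes $1$ and $n-1$:
\[
 y=\begin{pmatrix}s&u\\ v&w\end{pmatrix}=\frac{e_1}{t}+c_1t+c_2t^2+\cdots,\qquad
 c_j=\begin{pmatrix}s_j&u_j\\ v_j&w_j\end{pmatrix}.
\]
Double subscripts now refer to blocks. The first block row of \eqref{red} is
\begin{align}
\label{s}
 s''&=\kappa(uv'-u'v)+2(s^3+2suv+uwv)+2B_{11}s+B_{12}v+uB_{21}+a_{11}+\Theta,\\
\notag
 u''&=\kappa(su'-s'u+uw'-u'w)+2(s^2u+suw+uw^2+uvu)\\
\label{u}
 &\qquad+B_{11}u+uB_{22}+sB_{12}+B_{12}w+a_{12}.
\end{align}
In the relations below, $B$, $a$, $\nu$ and their derivatives are evaluated at $z_0$, and $\Theta_j$ is the coefficient of $t^j$ in $\Theta$.

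We choose $c_1$ so that
\begin{equation}\label{c1}
 B_{11}=-3s_1,\qquad B_{12}=-2(1+\kappa)u_1,\qquad B_{21}=-2(1-\kappa)v_1,
\end{equation}
with arbitrary $w_1$. For $\kappa=\pm1$ this is possible because $B$ is scalar. For $\kappa=0$ we have $\Theta_{-1}=2\tr(\nu[e_1,c_1])=-\tr(\nu[e_1,B])=0$. So all terms with negative powers of $t$ in \eqref{red} cancel, and by Lemma \ref{l:nec}(b) the series extends to a formal solution. At the order $t^0$ we find
\begin{equation}\label{c2}
 -4s_2=2B'_{11}+a_{11}+\Theta_0,\qquad -3\kappa u_2=B'_{12}+a_{12},\qquad 2w_2=a_{22}+\Theta_0I.
\end{equation}
At the order $t^1$ the coefficient $s_3$ drops out of \eqref{s}, leaving
\[
 6s_1^2+2B_{11}s_1+4u_1v_1+B_{12}v_1+u_1B_{21}+B''_{11}+a'_{11}+\Theta_1=0.
\]
By \eqref{c1}, this is
\begin{equation}\label{c3}
 B''_{11}+a'_{11}+\Theta_1=0.
\end{equation}

\paragraph{Case $\kappa=0$.}
Relation \eqref{c2}, applied to the equations for $y$ and for $-y$, gives $B'_{12}\pm a_{12}=0$. So $B'(z)$ and $a(z)$ are scalar. The blocks $u_2$ and $v_2$ are then arbitrary, and each choice extends to a formal solution. We have
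\[
 \Theta_1=4\tr(\nu[e_1,c_3])+3\tr(\nu'[e_1,c_2])+\tr(\nu''[e_1,c_1]).
\]
The order $t^1$ of \eqref{u} expresses $u_3$ through $c_1$ and the coefficients of the equation, and the same is true for $v_3$. Thus $u_2$ and $v_2$ enter \eqref{c3} only through $\tr(\nu'[e_1,c_2])$. It follows that $[\nu',e_1]=0$ in every basis. Since $\nu$ is traceless, it is constant.

Now $\Theta'=\tr(\nu[y^2,B])=0$ by \eqref{red}, so $\Theta_1=0$. Applying \eqref{c3} to $y$ and to $-y$, we obtain $B''=a'=0$. This is equation \ref{E0}, with $B=b+\frac12gI$.

\paragraph{Case $\kappa=1$.}
Here $\Theta=0$, and \eqref{c3}, applied to $y$ and to $-y$, again gives $B''=a'=0$. Since $B$ is scalar, we have equation \ref{E1}.

\paragraph{Case $\kappa=2$.}
In the same way, $B''=a'=0$. At the order $t^2$ the coefficient $u_4$ drops out of \eqref{u}, and we are left with
\begin{multline*}
 (6s_1+B_{11})u_2+u_2B_{22}+s_2(2u_1+B_{12})+(4u_1+B_{12})w_2\\
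 +B'_{11}u_1+u_1B'_{22}+s_1B'_{12}+B'_{12}w_1=0.
\end{multline*}
By \eqref{c1} and \eqref{c2}, only the last term depends on the arbitrary block $w_1$. Hence $B'_{12}=0$, and $B=b+\frac12gI$ with $g=\omega z+\omega_0$ and a constant traceless $b$. After substitution of \eqref{c1} and \eqref{c2}, six times the remaining relation is
\[
 \bigl([b,a]-2\omega b\bigr)_{12}=0.
\]
So the matrix $[b,a]-2\omega b$ is scalar. It is also traceless, hence zero, and we have equation \ref{E2}.

\medskip
This proves (i)$\Rightarrow$(iii). To complete the proof of Theorem \ref{th:class}, it remains to prove Theorem \ref{th:mer}.

%-------------------------------------------------------------------------------
\section{Proof of Theorem \ref{th:mer}}

A translation of $z$ only changes $\omega_0$, so we may assume that the solution is holomorphic near $z=0$. We write $\{x,y\}=xy+yx$ and identify numbers with scalar matrices. The letter $C$ denotes various constants which depend on the solution.

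\subsection{Miura maps}

We shall map all three equations to the system
\begin{equation}\label{kdv}
 h'''=\{v,h\}'+\{v,h'\}+[v,r],\qquad r'=[h,v],\qquad h'=v'+\tfrac12\omega.
\end{equation}
When $h-v$ is scalar, it is a self-similar or stationary reduction of the matrix KdV equation. The substitutions below are matrix Miura maps. They correspond to the linear problems of \cite{AS,Bob}; in particular, the use of a Schr\"odinger equation with a matrix eigenvalue is suggested in \cite{AS}.

\begin{lemma}\label{l:miura}
Let $y$ solve \ref*{E0}, \ref*{E1} or \ref*{E2} near $z=0$. Then there are a local solution $v,h,r$ of \eqref{kdv}, a constant matrix $c$ and a solution of
\begin{equation}\label{schr}
 \psi''=v\psi+\psi c
\end{equation}
with $\psi(0)=I$, such that $y=\psi'\psi^{-1}$ or $y=-\psi^{-1}\psi'$.
\end{lemma}

\begin{proof}
For \ref*{E0} and \ref*{E1} we define $\psi$ by $\psi'=y\psi$. Then $v=y'+y^2$ and $c=0$.

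\smallskip
1) For \ref*{E0} we have $\tr(\nu[y,y'])'=\tr(\nu[y^2,b])=0$. So $\theta=\alpha+\tr(\nu[y,y'])+\frac12\omega$ is a constant. The matrix $h=v+b+\frac12g$ satisfies
\[
 h'=\{y,h\}+\theta,\qquad h''=\{v,h\}+2yhy+2\theta y.
\]
Therefore
\[
 h'''-\{v,h\}'=2vhy+2yhv+2\theta v=\{v,h'\}+[v,[h,y]].
\]
For $r=[h,y]$ we have $r'=[h,y^2]+[h,y']=[h,v]$, as required.

\smallskip
2) For \ref*{E1} put $h=v+\frac12g$ and $\theta=a+\frac12\omega$. Then $h$ commutes with $v$, and
\begin{gather*}
 h'=2yh+\theta,\qquad h''=\{v,h\}+2y^2h+2y\theta,\\
 h'''-\{v,h\}'=2\{v,y\}h+2v\theta=\{v,h'\}+[v,\theta].
\end{gather*}
We take $r=\theta$.

\smallskip
3) For \ref*{E2} put $f=-y$, $\beta=\frac13b$ and $\theta=\frac12\omega-a$. Then
\[
 f''=-2[f,f']+2f^3+gf+3\{\beta,f\}-a,\qquad [\theta,\beta]=2\omega\beta.
\]
Define $\psi$ by $\psi'=\psi f$. For any matrix function $x$ we have $(\psi x\psi^{-1})'=\psi(\nabla x)\psi^{-1}$, where $\nabla x=x'+[f,x]$. Let
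\[
 u=f'+f^2+\beta,\qquad p=u+\tfrac12g.
\]
The equation for $f$ gives
\begin{align}
\label{n1}
 \nabla p&=2pf+4f\beta+\theta,\\
\label{n2}
 \nabla^2p&=2pu+(\nabla p)f+f\theta+(4u-2p-4\beta)\beta.
\end{align}
We apply $\nabla$ to \eqref{n2} and eliminate $(\nabla^2p)f$ by \eqref{n2} itself:
\[
 \nabla^3p-\nabla(2pu)=2puf+(\nabla p)(u+\beta)+(u-\beta)\theta+(4u-2p)f\beta-4f\beta^2-2\omega\beta.
\]
By \eqref{n1}, the right side equals $\{u,\nabla p\}+[\theta,\beta]-2\omega\beta=\{u,\nabla p\}$. Hence $v=\psi u\psi^{-1}$, $h=\psi p\psi^{-1}$ and $r=0$ satisfy \eqref{kdv}. Finally, $\psi''=\psi(u-\beta)=v\psi-\psi\beta$, so $c=-\beta$.
\end{proof}

\subsection{The formal Riccati solution}

For any holomorphic matrix $v(z)$, the equation
\begin{equation}\label{ric}
 W'+W^2=k^2+v
\end{equation}
has a unique formal solution $W=k+X$ with $X=\sum_{j\ge1}X_j(z)k^{-j}$. We fix a submultiplicative matrix norm.

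\begin{lemma}\label{l:gev}
If $v,h,r$ satisfy \eqref{kdv}, then
\begin{equation}\label{gev}
 \|X_j(0)\|\le C^j(j!)^\gamma,
\end{equation}
where $\gamma=1/3$. If $\omega=0$, one can take $\gamma=0$.
\end{lemma}

\begin{proof}
Put $P=4k^2-2h$ and $R=h'+r$. System \eqref{kdv} implies
\begin{equation}\label{PR}
 P''+2R'+[P,v]=0,\qquad 2P'(k^2+v)+Pv'+R''+[R,v]=-2\omega k^2.
\end{equation}
These are the compatibility conditions for the Lax pair $\Psi''=(k^2+v)\Psi$, $-\omega k\Psi_k=P\Psi'+R\Psi$.

Let $S=PW+R$ and $Z=S'+[S,W]$. From \eqref{ric} we have $W''+2W'W=v'+[v,W]$. Using this and \eqref{PR}, we obtain
\begin{align*}
 Z'+\{W,Z\}&=S''+2S'W+[S,v]\\
 &=(P''+2R'+[P,v])W+2P'(k^2+v)+Pv'+R''+[R,v]=-2\omega k^2.
\end{align*}
Differentiation of \eqref{ric} in $k$ shows that $-\omega kW_k$ satisfies the same equation as $Z$. The homogeneous equation $\Delta'+\{W,\Delta\}=0$ has no nonzero solutions among Laurent series in $k^{-1}$, as one sees from the highest power of $k$. Hence $Z=-\omega kW_k$. We eliminate $W'$ from this identity by \eqref{ric} and write it in terms of $X$:
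\begin{multline*}
 8k^3X=\omega kX_k+4k^2(v-X^2)+k\bigl(\omega-2h'+2\{h,X\}\bigr)\\
 +2XhX-2h'X+[R,X]+R'-2hv.
\end{multline*}
This relation contains no derivatives of $X$ in $z$, and we set $z=0$ in it.

The coefficient of $k^{3-j}$ expresses $X_j$ through the preceding coefficients. The only factor which grows with $j$ occurs in the term $-\omega(j-3)X_{j-3}$, $j\ge4$, and $(j-3)((j-3)!)^{1/3}\le(j!)^{1/3}$. Since also $i!\,l!\le(i+l)!$, the series $\sum\|X_j(0)\|(j!)^{-\gamma}x^j$ is majorized by the solution $\chi(x)$ of
\[
 \chi=C\bigl(x+x^2+x^3+(x^2+x^3)\chi+(x+x^3)\chi^2\bigr),\qquad \chi(0)=0.
\]
By the implicit function theorem, $\chi$ is holomorphic at $x=0$. This gives \eqref{gev}.
\end{proof}

\subsection{Meromorphic continuation}

The next lemma is a quantitative version of Domrin's principle \cite{Dom1,Dom2} for the matrix Schr\"odinger operator. The proof uses the Baker function and the corresponding point of the Sato Grassmannian \cite{SW}.

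\begin{lemma}\label{l:inv}
Let $v$ be holomorphic near $z=0$, and let \eqref{gev} hold with $0\le\gamma<1$. Put $\rho=1/(1-\gamma)$. There is an entire function $\tau$ with $\tau(0)=1$ such that, for any matrix $c$ and any solution $\psi$ of \eqref{schr}, the product $\tau\psi$ extends to an entire function. Both $\tau$ and $\tau\psi$ are bounded by $C\exp(C|z|^{2\rho})$.
\end{lemma}

\begin{proof}
1) Let $U$ be the left $\Mat_n$-module of formal Laurent series in $k^{-1}$ with the basis
\[
 \phi_{2j}=k^{2j},\qquad \phi_{2j+1}=k^{2j}W(0,k),\qquad j\ge0.
\]
Define a map of left modules $\ell:U\to\Mat_n$ by $\ell(\phi_{2j})=\psi(0)c^j$ and $\ell(\phi_{2j+1})=\psi'(0)c^j$. Then $\ell(k^2\phi)=\ell(\phi)c$ for all $\phi\in U$.

We have $\phi_i=k^i+\sum_{d\ge1}\phi_{i,d}k^{i-d}$, where $\|\phi_{i,d}\|\le C^d(d!)^\gamma$. The recursion $w_i=\phi_i-\sum_{d=1}^i\phi_{i,d}w_{i-d}$ defines another basis of $U$, of the form
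\[
 w_i=k^i+\sum_{l\ge0}A_{il}k^{-l-1}.
\]
Each $w_i$ is a sum of at most $2^i$ terms $\pm\phi_{i_1,d_1}\cdots\phi_{i_m,d_m}\,\phi_{i-d_1-\dots-d_m}$. A product of factorials does not exceed the factorial of the sum, and $(i+l)!\le2^{i+l}i!\,l!$. Therefore
\[
 \|A_{il}\|\le C^{i+l+1}(i!\,l!)^\gamma,\qquad \|\ell(w_i)\|\le C^{i+1}(i!)^\gamma.
\]
It follows that the functions
\[
 \Phi(\xi,x)=\sum_{i,l\ge0}A_{il}\frac{\xi^i(-x)^l}{i!\,l!},\qquad f(\xi)=\sum_{i\ge0}\ell(w_i)\frac{\xi^i}{i!}
\]
are entire, and are bounded by $\exp(C\Lambda^\rho)$ for $|\xi|,|x|\le\Lambda$, $\Lambda\ge1$.

\smallskip
2) Let $m=I+\sum_{j\ge0}m_j(z)k^{-j-1}$ solve $m'=Xm$ with $m(0,k)=I$. We regard $\Psi=me^{kz}$ as a formal power series in $z$ whose coefficients are Laurent series in $k^{-1}$. It satisfies
\[
 \Psi''=(k^2+v)\Psi,\qquad \Psi|_{z=0}=\phi_0,\qquad \Psi'|_{z=0}=\phi_1.
\]
So all its Taylor coefficients belong to $U$. The series $\ell(\Psi)$ solves \eqref{schr} with the same initial data as $\psi$, and hence $\ell(\Psi)=\psi$.

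Write $\Psi=\sum_{i\in\mathbb Z}\Psi_i(z)k^i$, and introduce the formal series $N(z,x)=\sum_jm_j(z)(z-x)^j/j!$. Multiplying out $me^{kz}$, we find, for $i,l\ge0$,
\[
 \Psi_i=\frac{z^i}{i!}+\int_0^zN(z,\xi)\frac{\xi^i}{i!}\,d\xi,\qquad \Psi_{-l-1}=(-\partial_x)^lN(z,x)\big|_{x=0}.
\]
On the other hand, $\Psi=\sum_{i\ge0}\Psi_iw_i$, so $\Psi_{-l-1}=\sum_{i\ge0}\Psi_iA_{il}$ and $\psi=\sum_{i\ge0}\Psi_i\ell(w_i)$. In other words,
\begin{align}
\label{GL}
 N(z,x)&=\Phi(z,x)+\int_0^zN(z,\xi)\Phi(\xi,x)\,d\xi,\\
\label{psi}
 \psi(z)&=f(z)+\int_0^zN(z,\xi)f(\xi)\,d\xi.
\end{align}
Equation \eqref{GL} is of Gelfand--Levitan type. Since the integral raises the order in $z$, its formal solution is unique and is given by iteration. The iteration converges for small $z$. Thus \eqref{GL} and \eqref{psi} are identities between holomorphic functions near the origin.

\smallskip
3) On row vectors $\chi\in L^2([0,1],\C^n)$ consider the operator
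\[
 ({\cal F}_z\chi)(x)=z\int_0^1\chi(\xi)\Phi(z\xi,zx)\,d\xi.
\]
Let $|z|\le\Lambda$, $\Lambda\ge1$, and expand the kernel in powers of $x$. The term with $x^l$ is an operator of rank at most $n$. By the Cauchy estimate on the circle $|x|=2$, its norm is at most $2^{-l}\exp(C\Lambda^\rho)$. Hence ${\cal F}_z$ is an entire function with values in the trace class. Its singular values $s_1\ge s_2\ge\cdots$ satisfy $s_{nl+1}\le2^{1-l}\exp(C\Lambda^\rho)$, and therefore
\begin{equation}\label{prod}
 \prod_{j\ge1}(1+s_j)\le\prod_{l\ge0}\bigl(1+2^{1-l}e^{C\Lambda^\rho}\bigr)^n\le\exp(C'\Lambda^{2\rho}).
\end{equation}
Indeed, only $O(\Lambda^\rho)$ of the brackets exceed 2, and the product of the others is bounded.

Put $\tau(z)=\det(1-{\cal F}_z)$, so that $\tau(0)=1$. The function $\tau$ and the operator $\tau(z)(1-{\cal F}_z)^{-1}$ are entire in $z$, and both are bounded in norm by the left side of \eqref{prod}. These are standard properties of Fredholm determinants \cite[Ch.~IV, V]{GK}. For small $z$, equation \eqref{GL} says that the rows of $N(z,zx)$ are obtained from those of $\Phi(z,zx)$ by applying $(1-{\cal F}_z)^{-1}$. Substitution into \eqref{psi} shows that $\tau\psi$ is entire and satisfies the required estimate.
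\end{proof}

Theorem \ref{th:mer} now follows from Lemmas \ref{l:miura}--\ref{l:inv}. The entries of $\psi'\psi^{-1}$ and $\psi^{-1}\psi'$ are polynomials in $\tau$, the entries of $\tau\psi$ and their first derivatives, divided by $\tau\det(\tau\psi)$. The denominator equals 1 at $z=0$. Finally, $2\rho=3$ for $\gamma=1/3$, and $2\rho=2$ for $\gamma=0$. Both theorems are proved.

\begin{remark}
Theorem \ref{th:mer} remains true for \ref*{E1} if $y$ and $a$ are complex octonions. Part 2) of the proof of Lemma \ref{l:miura} uses associativity only in the subalgebra generated by $y$ and $y'$, where it holds by Artin's theorem. Let ${\cal L}_x$ and ${\cal R}_x$ be the $8\times8$ matrices of left and right multiplication by $x$. Alternativity gives
\[
 {\cal L}_{\{x,y\}}=\{{\cal L}_x,{\cal L}_y\},\qquad {\cal L}_{[v,\theta]}=[{\cal L}_v,{\cal L}_\theta+2{\cal R}_\theta].
\]
So the matrices ${\cal L}_v$, ${\cal L}_h$ and ${\cal L}_\theta+2{\cal R}_\theta$ satisfy \eqref{kdv}, and ${\cal L}_y=\psi'\psi^{-1}$ with $\psi''={\cal L}_v\psi$. Lemmas \ref{l:gev} and \ref{l:inv} apply without change.
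\end{remark}

%-------------------------------------------------------------------------------
\section{Conclusion}

It was asked in \cite{AS} how many matrix versions a Painlev\'e equation has, and in what ways non-abelian constants can appear in them. Theorem \ref{th:class} answers both questions for P$_2$ in the class \eqref{gP2}. The answer is the same for all $n\ge2$, and in this class the absence of branching already implies that all solutions are meromorphic.

Our assumptions leave out terms of weight greater than three, equations which are rational in $y$, and principal parts such as $\tr(y^2)y$ which differ from $2y^3$ on diagonal matrices. In the last case the diagonal entries interact, so the argument of Section 2 would first require a classification of the resulting coupled scalar systems.

%-------------------------------------------------------------------------------
\end{document}
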